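\documentclass[12pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title[Jacobi polynomials with arbitrary varying parameters]{On the uniform asymptotic behavior of Jacobi polynomials with arbitrary varying parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large $n$ behavior of the Jacobi polynomials $P_n^{(A,B)}(x)$ uniformly over all complex $A$, $B$ and $x$. Up to the six classical symmetries, the polynomial is always given by one of two explicit formulas, one containing a Bessel function and the other a confluent hypergeometric function. The error relative to the local amplitude is at most $c/n$ with an absolute constant $c$, and this order is attained. No relation between $A$, $B$ and $n$ is assumed. Turning points, transitions between parameter regions and parameters close to integers are all included. This extends a theorem of Szehr and Zarouf, which concerns $A=an+\alpha$ with fixed $a,\alpha,B>-1$ and fixed $x\in(-1,1)$. The proof rests on an exact representation with two holomorphic coefficients, which we estimate on a single curve and then everywhere by the maximum principle.
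\end{abstract}

\maketitle

\section{Introduction}

The Jacobi polynomial of degree $n$ is given by
\[
P_n^{(A,B)}(1-2s)=\sum_{k=0}^n\binom{n+A}{n-k}\binom{n+B}{k}(-s)^k(1-s)^{n-k},
\]
which makes sense for all complex $A$, $B$ and $s$. One speaks of varying parameters when $A$ and $B$ depend on $n$. The usual choice is $A=an+\alpha$, $B=bn+\beta$.

Szehr and Zarouf \cite[Theorem 1]{SZ} treat $b=0$, with fixed $a,\alpha,\beta>-1$ and fixed $s=\lambda^2\in(0,1)$. They show that $\lambda^AP_n^{(A,\beta)}(1-2\lambda^2)$ oscillates with amplitude of order $n^{-1/2}$ if $a\in(-\frac{2\lambda}{1+\lambda},\frac{2\lambda}{1-\lambda})$, is $\cO(n^{-1/3})$ at the endpoints of this interval, and behaves exponentially outside. To the left of the interval it decays if $A$ is an integer and grows if $A$ stays away from the integers. The purpose of this article is to remove every restriction on the parameters and on the argument. The following list compares our findings with earlier work.

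\begin{enumerate}
\item \emph{Real slopes.} The lines $a=0,-1$, $b=0,-1$ and $a+b=-1,-2$ cut the $(a,b)$-plane into regions. For $a,b>0$ strong asymptotics are classical \cite{GS,BG}. Kuijlaars and Mart\'inez-Finkelshtein \cite{KM} treat $a,b>-1$, $a+b<-1$. Mart\'inez-Finkelshtein and Orive \cite{MO} treat $a<0<b$, $a+b>-1$, $a\ne-1$. These two Riemann--Hilbert analyses are the closest predecessors of our theorem. They hold for complex arguments and are locally uniform inside the respective open regions. Our error bound holds with one constant in all regions.

\item \emph{Transitions and unbounded slopes.} The transitions between the regions are left in \cite{MO} for separate treatment. Particular families on the dividing lines are studied in \cite{SZ,LMM}. Borichev, Fouchet and Zarouf \cite{BFZ} describe the Taylor coefficients of powers of a Blaschke factor in all ranges, which corresponds to integer $A$, $B=1$ and fixed $\lambda$. Uniform approximations for real parameters go back to Temme \cite{Te}, who proposed Laguerre polynomials as approximants, and to Dunster \cite{Du}; see \cite[Section 2]{GST} for an overview. Our formulas hold on and across all dividing lines, and $A,B$ may grow arbitrarily fast.

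\item \emph{Complex parameters.} For fixed $a\notin\mathbb R$ and $b>0$, the zero distribution is found in \cite{MMT}, where a strong asymptotic formula is also indicated. Here both parameters may be complex.

\item \emph{Parameters close to integers.} In the region of exponential growth, the error term of \cite{SZ} exceeds the main term when $A$ is very close to an integer. Our error remains relative through the whole passage from growth to decay. Formulas with this property appear in \cite{KM,MO} for the regions considered there.
\end{enumerate}

Upper bounds on $[-1,1]$ that are uniform in $n$ and in $A,B\ge-1/2$ were recently proved by Bai and Li \cite{BL}. We know of no earlier asymptotic formula that is uniform in all the parameters.

We compare the hypergeometric equation with the equations of Bessel and Whittaker by a Liouville transformation, in the tradition of Olver \cite{Ol}. Several ingredients are borrowed. Recovering coefficient functions from their values on a contour away from the turning points is the idea of \cite{DGS}, and it also underlies the Riemann--Hilbert method. For generic parameters the trajectory structure in Lemma~\ref{strip} is described by Aoki and Tanda \cite{AT}. Gluing half-planes is a standard way to construct quadratic differentials, see \cite{GW}. The bound \eqref{kraus} is used in the same form by Dumas \cite{Dm}. What makes these tools sufficient is that, whatever the parameters, there is a strip of trajectories whose width is at least of order $n$.

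Section~\ref{main} states the theorem and proves the exact representation. Section~\ref{analysis} estimates the coefficients of this representation. The theorem is proved in Section~\ref{proofsec}. Section~\ref{real} derives simpler formulas for real parameters and compares them with \cite{SZ}.

\section{Main results}\label{main}

\subsection{The asymptotic behavior for arbitrary parameters}

Let $A,B\in\bC$ and define $C$ by $A+B+C=-(2n+1)$. The identities
\begin{equation}\label{sym}
P_n^{(A,B)}(1-2s)=(-1)^nP_n^{(B,A)}\bigl(1-2(1-s)\bigr)=(1-s)^nP_n^{(A,C)}\Bigl(1-\frac{2s}{s-1}\Bigr)
\end{equation}
generate six symmetries, which permute $A,B,C$ along with the points $0,1,\infty$. Choose $\mu=\pm A$, $\nu=\pm B$, $\rho=\pm C$ with nonnegative real parts and put
\begin{gather*}
Q(s)=\mu^2(1-s)+\nu^2s-\rho^2s(1-s),\qquad \phi=\frac{Q(s)\,ds^2}{s^2(1-s)^2},\\
\sigma=\frac{\rho+\nu}2,\qquad\kappa=\frac{\rho-\nu}2,\qquad\Lambda(x)=\int_{-1/2}^{1/2}\Log(x+\mu t)\,dt .
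\end{gather*}
We write $\mathbf F$ and $\mathbf M$ for ${}_2F_1$ and ${}_1F_1$ divided by the Gamma function of the lower parameter. We use two sets of data, each only when its number $N$ is positive. Throughout, $m=\pm\mu$.

\smallskip
\noindent\emph{Case I (Bessel).}
\begin{gather*}
N=\tfrac12\Re(\rho-\mu-\nu),\qquad \ell=\Lambda(\sigma)+\Lambda(\kappa),\\
q(z)=\mu^2-4z,\qquad v_m(z)=J_m(2\sqrt z).
\end{gather*}
\emph{Case II (confluent).}
\begin{gather*}
N=\min\bigl\{\Re\nu,\ \Re\rho,\ \tfrac12\Re(\nu+\rho-\mu)\bigr\},\qquad\ell=\Lambda(\sigma),\\
q(z)=\mu^2-4\kappa z+z^2,\qquad v_m(z)=z^{m/2}e^{-z/2}\,\mathbf M\bigl(\tfrac{1+m}2-\kappa,1+m,z\bigr).
\end{gather*}
In both cases the approximant and its scale of variation are
\[
f(z)=\frac{\Gamma(n+A+1)}{n!}\,v_A(z),\qquad
\omega(z)=N+\sum_{j=0}^2\bigl|N^jz^jq^{(j)}(z)\bigr|^{1/(j+2)}.
\]
If, in Case II, $\Re B$ and $\Re C$ have opposite signs, then
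\begin{equation}\label{lag}
f(z)=z^{A/2}e^{\mp z/2}L_n^{(A)}(\pm z)\qquad\text{for }\pm\Re B>0,
\end{equation}
with the Laguerre polynomial $L_n^{(A)}$. We will see that $\Gamma(n+A+1)$ can be infinite only in this situation, and then \eqref{lag} is the definition of $f$.

The zeros of $Q$ are called \emph{turning points}. A \emph{flat coordinate} $\xi$ is a local primitive of $\sqrt\phi$. A \emph{trajectory} is a maximal curve in $\bC\setminus\{0,1\}$ that avoids the turning points and on which $\Im\xi$ is constant. A \emph{strip} of width $2h$ is a subdomain of $\bC\setminus\{0,1\}$ that a flat coordinate maps conformally onto $\{|\Im\xi|<h\}$. By Lemma~\ref{strip} below, the trajectories from $\infty$ to $\infty$ in Case I, and those from $\infty$ to $1$ in Case II, fill a strip of width $2\pi N$. Let $\gamma$ be its middle trajectory, and let $D$ be the component of $\bC\setminus\overline\gamma$ that contains $0$.

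\begin{thm}\label{mainthm}
There are absolute constants $N_0$ and $c_0$ such that the following holds for all integers $n\ge0$ and all $A,B\in\bC$.
\begin{enumerate}
\item Suppose that $N\ge N_0$ in Case I or in Case II. The equation
\begin{equation}\label{map}
\frac{q(z)}{z^2}\Bigl(\frac{dz}{ds}\Bigr)^2=\frac{Q(s)}{s^2(1-s)^2}
\end{equation}
has a unique holomorphic solution in $D$ with $z(0)=0$ and $z'(0)=e^\ell$, and this solution is univalent. For all $s\in D\setminus\{0\}$, and for the boundary values on $\gamma$,
\begin{multline}\label{formula}
s^{A/2}(1-s)^{B/2}P_n^{(A,B)}(1-2s)\\
=e^{-A\ell/2}\Bigl(\frac{q(z)}{Q(s)}\Bigr)^{1/4}\Bigl[(1+\varepsilon_1)f(z)+\varepsilon_2\frac{zf'(z)}{\omega(z)}\Bigr],
\qquad|\varepsilon_1|+|\varepsilon_2|\le\frac{c_0}N .
\end{multline}
The branches are fixed by $\log(z/s)=\ell$, $\log(1-s)=0$ and $(q/Q)^{1/4}=1$ at $s=0$.
\item For every $s\in\bC\setminus\{0,1\}$, one of the six symmetries leads to Case I or Case II with $N>n/3$ and $s\in D\cup\gamma$. Thus for $n\ge3N_0$ formula \eqref{formula} covers all $A$, $B$ and $s$, with $|\varepsilon_1|+|\varepsilon_2|\le3c_0/n$.
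\item The bound in point \textup{(2)} cannot be replaced by $o(1/n)$.
\end{enumerate}
\end{thm}

\begin{rem}
The error in \eqref{formula} is a relative one. On the disk of radius $|z|/\omega$ about $z$ we have $q=\cO(\omega^2)$, so by \eqref{eqs} below the size of the vector $(f,zf'/\omega)$ changes there by a bounded factor only. By Cauchy's inequality, $|zf'|/\omega$ is at most the maximum of $|f|$ on this disk. The term with $\varepsilon_2$ accounts for the slight displacement of the zeros.
\end{rem}

\begin{rem}
Since $P_n^{(A,B)}(1-2z/B)\to L_n^{(A)}(z)$ as $B\to\infty$, any formula that is uniform in $B$ must also describe the Laguerre polynomials with arbitrary $A$. This explains Case II. For the further expansion of confluent functions with large real parameters see \cite{Du2}. We give only the leading term, and we do not compute $N_0$ and $c_0$.
\end{rem}

\subsection{An exact representation}

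Here and in Section~\ref{analysis}, $\mu,\nu,\rho$ are arbitrary numbers with nonnegative real parts and $N>0$. They need not come from a polynomial. Consider the equations
\begin{equation}\label{eqs}
4\Bigl(s(1-s)\frac d{ds}\Bigr)^2u=\bigl(Q(s)+s(1-s)\bigr)u,\qquad 4\Bigl(z\frac d{dz}\Bigr)^2v=q(z)v .
\end{equation}
Their solutions are taken on the Riemann surface of the logarithm near $0$ and continued from there. Their Wronskians are the constants $s(1-s)(u_1u_2'-u_1'u_2)$ and $z(v_1v_2'-v_1'v_2)$. The second equation is solved by $v_{\pm\mu}$. The first is the hypergeometric equation, and it is solved by
\[
u_m(s)=s^{m/2}(1-s)^{\nu/2}\,\mathbf F\bigl(\tfrac{1+m}2+\sigma,\tfrac{1+m}2-\kappa;1+m;s\bigr).
\]

We also need the recessive solutions. Let $\bK$ be the set of odd integers in Case I and of all integers in Case II. For $k\in\bK$ let $R_k$ be the solution of the first equation which, on the ray $\arg s=k\pi$, satisfies
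\[
R_k\sim\frac{|s|^{-(1+\rho)/2}}{\Gamma(1+\rho)}\quad(s\to\infty,\ k\text{ odd}),\qquad
R_k\sim\frac{(1-s)^{\nu/2}}{\Gamma(1+\nu)}\quad(s\to1,\ k\text{ even}).
\]
Let $V_k$ be the solution of the second equation which, on the ray $\arg z=k\pi$, equals $2K_\mu(2\sqrt{|z|})$ in Case I and $|z|^{-1/2}W_{(-1)^k\kappa,\,\mu/2}(|z|)$ in Case II. Finally put
\[
G(m)=\begin{cases}\Gamma(\frac{1+m}2+\sigma)\,\Gamma(\frac{1+m}2+\kappa)&\text{in Case I},\\ \Gamma(\frac{1+m}2+\sigma)&\text{in Case II}.\end{cases}
\]
The arguments here have real part at least $N+\frac12$. Let $g$ be a square root of $G(\mu)G(-\mu)$.

\begin{lem}[Exact representation]\label{rep}
There is a linear bijection $T$ from the solutions of the second equation in \eqref{eqs} to those of the first that preserves Wronskians, commutes with continuation around $0$, and satisfies
\begin{equation}\label{T}
Tv_m=\frac{g}{G(-m)}\,u_m\quad(m=\pm\mu),\qquad TV_k=gR_k\quad(k\in\bK).
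\end{equation}
Let $z$ be univalent in $D$ with $z(0)=0$, fix a branch of $\log(z/s)$, and let $w=\bigl(z/(s(1-s)z')\bigr)^{1/2}$ with $w(0)=1$. Then there are functions $\cA,\cB$, holomorphic in $D$, such that for every solution $v$
\begin{equation}\label{AB}
(Tv)(s)=w(s)\bigl[\cA(s)\,v(z)+\cB(s)\,zv'(z)\bigr].
\end{equation}
\end{lem}

\begin{proof}
Put $\theta_k=e^{ik\pi\mu/2}$. Let $H_k(m)=1$ in Case I and $H_k(m)=\Gamma(\frac{1+m}2-(-1)^k\kappa)$ in Case II. The classical connection formulas \cite[10.27.4, 13.14.33, 13.2.39, 15.8.2, 15.8.4]{DLMF} read
\begin{align*}
\frac{\sin\pi\mu}\pi\,V_k&=\frac{\theta_k\,v_{-\mu}}{H_k(\mu)}-\frac{\theta_k^{-1}v_\mu}{H_k(-\mu)},\\
\frac{\sin\pi\mu}\pi\,R_k&=\frac{\theta_k\,u_{-\mu}}{G(\mu)H_k(\mu)}-\frac{\theta_k^{-1}u_\mu}{G(-\mu)H_k(-\mu)}.
\end{align*}
If $\mu\notin\mathbb Z$, define $T$ by the first relation in \eqref{T}. The second relation follows, and $T$ commutes with continuation around $0$. It preserves Wronskians, because the pairs $(v_{-\mu},v_\mu)$ and $(u_{-\mu},u_\mu)$ both have Wronskian $\sin(\pi\mu)/\pi$. Two consecutive $V_k$ are linearly independent for all parameters: in Case I they are multiples of the two Hankel functions, and for Case II see \cite[13.14.30]{DLMF}. Hence the second relation in \eqref{T} extends $T$ continuously to integer $\mu$, and all its properties persist.

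Complete $v_\mu$ to a basis $v_\mu,\tilde v$ with Wronskian $1$. Then \eqref{AB} has the unique solution
\[
w\cA=z\tilde v'\,Tv_\mu-zv_\mu'\,T\tilde v,\qquad w\cB=v_\mu\,T\tilde v-\tilde v\,Tv_\mu .
\]
These functions are single-valued in $D\setminus\{0\}$, since $T$ commutes with continuation around $0$. In a sector at $0$ the functions $v_\mu$, $zv_\mu'$, $Tv_\mu$ are $\cO(|s^{\mu/2}|)$, while $\tilde v$, $z\tilde v'$, $T\tilde v$ are $\cO(|s^{-\mu/2}\log s|)$. So $\cA$ and $\cB$ are $\cO(|\log s|)$, and the singularity at $0$ is removable.
\end{proof}

\section{Asymptotic analysis of the representation}\label{analysis}

Put $h=\pi N$. Lengths, angles and areas refer to the flat metric $|d\xi|$. We use Teichm\"uller's lemma \cite[Theorem 14.1]{St} in the following form. Suppose that a Jordan polygon with straight sides passes through no zero or pole of a quadratic differential, and encloses $Z$ zeros and no pole. Then its interior angles $\vartheta_j$ satisfy
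\begin{equation}\label{teich}
\sum_j(\pi-\vartheta_j)=(2+Z)\pi .
\end{equation}

\subsection{The change of variable via trajectories}

\begin{lem}\label{strip}
The trajectories from $\infty$ to $\infty$ in Case I, and those from $\infty$ to $1$ in Case II, fill a strip of width $2h$. In Case I each of them separates $0$ from $1$.
\end{lem}

\begin{proof}
Write $e_0=\Re\mu$, $e_1=\Re\nu$, $e_\infty=\Re\rho$. If $\mu\ne0$, then $\phi=\mu^2d\zeta^2/\zeta^2$ in a local coordinate $\zeta$ at $0$, so a punctured neighborhood of $0$ is a half-infinite flat cylinder. If $e_0>0$, all trajectories in this cylinder tend to $0$, and their total transverse measure is $|\Im\oint d\xi|=2\pi e_0$. If $e_0=0$, at most two trajectories tend to $0$. The same holds at $1$ and $\infty$. We discard the finitely many trajectories that end at a turning point. By the basic structure theorem (\cite[Theorem 3.5]{Je}, \cite[\S\S10--11]{St}), any other trajectory that tends to a double pole in one direction tends to a double pole in the other direction too, and lies in a maximal strip of trajectories with the same endpoints.

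A trajectory from $i\in\{0,1,\infty\}$ back to $i$ separates the other two points. Otherwise it would bound a domain in $\bC\setminus\{0,1\}$, and cutting off its end along a circle $|\zeta|=\mathrm{const}$ would leave a polygon with two vertices, contrary to \eqref{teich}. It follows that two trajectories with the same endpoints always bound a domain in $\bC\setminus\{0,1\}$. Cutting off both ends of this domain leaves a quadrilateral with angle sum $2\pi$. By \eqref{teich} it contains no zero, so it is a Euclidean trapezoid. Hence the trajectories from $i$ to $j$ fill a single strip. Let $h_{ij}\ge0$ be its width.

For $\{i,j,k\}=\{0,1,\infty\}$ we obtain
\[
2h_{ii}+h_{ij}+h_{ik}=2\pi e_i .
\]
Trajectories do not cross, so $h_{ii}>0$ forces $h_{jk}=h_{jj}=h_{kk}=0$. This leaves two possibilities.
\begin{itemize}
\item For some $i$ we have $h_{ii}=\pi(e_i-e_j-e_k)>0$, $h_{ij}=2\pi e_j$ and $h_{ik}=2\pi e_k$.
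\item For all $i$ we have $h_{ii}=0$ and $h_{jk}=\pi(e_j+e_k-e_i)\ge0$.
\end{itemize}
In Case I the first possibility holds with $i=\infty$, and $h_{\infty\infty}=2\pi N$. In Case II it cannot hold with $i=0$, and each remaining alternative gives $h_{1\infty}=2\pi N$.
\end{proof}

From now on $\xi$ maps this strip onto $\{|\Im\xi|<h\}$, and in Case II $\Re\xi\to+\infty$ at $s=1$. The sides of $\gamma$ that face $D$ are called \emph{banks}. There is one in Case I and there are two in Case II. Near $\infty$, and in Case II also near $1$, the domain $D$ is a horizontal half-strip of finite width in a flat coordinate $\eta$ with $\Re\eta\to+\infty$. We call these half-strips the \emph{ends} of $D$.

\begin{lem}\label{graft}
The domain $D$ contains a turning point. Equation \eqref{map} has a univalent solution in $D$ with $z(0)=0$ and the following properties.
\begin{enumerate}
\item Across each bank, $z$ continues to a univalent and zero-free function of $\xi$ in $|\Im\xi|<h$.
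\item In the ends $z\to\infty$. Up to a constant and a term $o(1)$, we have $\eta=4\sqrt{-z}$ in Case I and $\eta=\pm(z-2\kappa\log z)$ in Case II, with the upper sign at $1$ and the lower sign at $\infty$. Modulo $2\pi$, $\arg z$ tends to $\pi$ in the end at $\infty$ and to $0$ in the end at $1$.
\end{enumerate}
\end{lem}

\begin{proof}
We attach a Euclidean half-plane to each bank. That is, if $\{-h<\Im\xi<0\}$ lies in $D$, we glue the half-plane $\{\Im\xi>-h\}$ to $D$ along this set, and likewise for the opposite side. The result is a simply connected open Riemann surface $S$, to which $\phi$ extends as $d\xi^2$. Every path that leaves all compact subsets of $S$ has infinite length.

Let $\zeta$ map $S$ conformally onto a disk or the plane, with $\zeta(0)=0$. Then
\[
\phi=p(\zeta)\,e^{2F(\zeta)}\,\frac{d\zeta^2}{\zeta^2},
\]
where $F$ is holomorphic and $p$ is a polynomial whose degree is the number of turning points in $D$. As $\deg p\le2$, the quotient $p(\zeta)/\zeta^2$ is bounded away from a neighborhood of $\zeta=0$. So the metric $|e^Fd\zeta|$ is complete. A primitive of $e^F$ is therefore a covering map onto $\bC$, hence a conformal bijection. Thus $\zeta(S)=\bC$ and $F$ is constant. We absorb this constant into $p$, so that $p(0)=\mu^2$.

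In Case I, $p$ is not constant, because a flat cylinder contains no half-plane. So $D$ contains a turning point. By symmetry the other side of $\gamma$ contains one as well, whence $\deg p=1$. A suitable multiple $z$ of $\zeta$ turns $p$ into $\mu^2-4z$.

In Case II both turning points lie in $D$. The branch $d\xi$ of $\sqrt\phi$ is meromorphic in a neighborhood of the arc $\gamma\cup\{1,\infty\}$. By the orientation of $\xi$, its residues are $-\nu$ at $1$ and $\rho$ at $\infty$. Its integral over a positively oriented Jordan curve in $D$ that runs close to the arc is therefore $-2\pi i(\rho-\nu)=-4\pi i\kappa$. On $S$ the form $d\xi$ is single-valued outside this curve. Choose the multiple $z$ of $\zeta$ so that $d\xi/dz\to1$ at infinity. Then $p=z^2+p_1z+\mu^2$, and the same integral equals $\pi ip_1$. Hence $p_1=-4\kappa$.

This proves \eqref{map}, and point (1) holds by construction. In the ends $s$ leaves every compact subset of $S$, so $z\to\infty$. Integrating $\sqrt q\,dz/z$ gives the formulas for $\eta$. Moreover $d\sqrt{-z}/d\eta\to1/4$ in Case I and $dz/d\eta\to\pm1$ in Case II, which gives the limits of $\arg z$.
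\end{proof}

\subsection{The solutions on $\gamma$ via the Liouville--Green method}

In the rest of this section the constants implied by $\cO$ are absolute, and $N$ exceeds a sufficiently large absolute constant. For complex parameters $\gamma$ may spiral and pass near a turning point many times. For this reason we bound the integral of the perturbation $\psi$ below, and not the integral of its modulus.

\begin{lem}\label{wkb}
Let $U=Q^{1/4}u$, where $u$ runs over the solutions of the first equation in \eqref{eqs}. As a function of $\xi$, $U$ solves an equation $U''=(\frac14+\psi)U$. This equation has solutions $U_\pm$ such that, for all real $t$,
\[
U_\pm(t)=e^{\pm t/2}\bigl(1+\cO(1/N)\bigr),\qquad 2U_\pm'(t)=\pm e^{\pm t/2}\bigl(1+\cO(1/N)\bigr).
\]
The same holds on each bank for $\widetilde U=q^{1/4}v$, with solutions $\widetilde U_\pm$.
\end{lem}

\begin{proof}
For the first equation let $X=\bC\setminus\{0,1\}$, and let $\tau(s)$ be the inverse of the universal covering of $X$ by a half-plane. Its Schwarzian derivative is $\{\tau,s\}=(1-s+s^2)/(2s^2(1-s)^2)$. The function $y=\sqrt{s(1-s)}\,u$ satisfies
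\[
y''=\Bigl(\frac{Q}{4s^2(1-s)^2}-\frac12\{\tau,s\}\Bigr)y .
\]
For the second equation let $X=\bC\setminus\{0\}$ and $\tau=\log z$. Then $y=\sqrt z\,v$ satisfies $y''=(q/(4z^2)-\frac12\{\tau,z\})y$. In both cases the Liouville transformation and the chain rule for the Schwarzian give
\[
\psi=-\tfrac12\{\tau,\xi\},
\]
which is a rational function of $s$, respectively $z$. We continue with the first equation. For the second, replace $Q$ by $q$ and $\phi$ by $q\,dz^2/z^2$, and use the strip provided by Lemma~\ref{graft}(1).

\emph{Step 1: a pointwise bound.} Let $d$ be the flat distance to the set of turning points. All poles of $\phi$ other than turning points are at infinite distance. So about any point the inverse of a flat coordinate continues to a disk of radius $d$, with values in $X$. We call the images of this disk and of smaller concentric ones \emph{flat disks}. The function $\tau$ is univalent on this disk. Otherwise the image of a segment would contain a polygon with one vertex in the universal covering of $X$, contrary to \eqref{teich}. The Kraus--Nehari inequality \cite{Dr} says that a univalent function on a disk of radius $d$ has Schwarzian of modulus at most $6/d^2$ at the center. Thus
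\begin{equation}\label{kraus}
|\psi|\le3/d^2 .
\end{equation}

\emph{Step 2: a covering.} We claim that $\{r\le d<2r\}$ is covered by $\cO(1)$ flat disks of radius $r/2$ with centers in this set. Every point is joined to a nearest turning point by a straight segment of length $d$. The total angle at the turning points is at most $6\pi$. We divide it into at most twelve sectors of opening $\pi/2$ and identify each with a plane quadrant. Each point then has a coordinate $\zeta$ in one of the quadrants, with $|\zeta|=d$. Suppose two points of our set have coordinates $\zeta_1,\zeta_2$ in the same quadrant, with $|\zeta_1-\zeta_2|<r/2$. The segment $(0,\zeta_2]$ lies in the disk $|\zeta-\zeta_1|<|\zeta_1|$ of Step 1, so the second point lies in the flat disk of radius $r/2$ about the first. Maximal $r/2$-separated sets of coordinates now give the claim.

Take $r=2^jh/2$, $j\ge0$. We find that $\{d\ge h/2\}$ is covered by flat disks $\Delta_i$ of radii $r_i$ such that
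\begin{equation}\label{cover}
|\psi|\le3r_i^{-2}\ \text{ on }\Delta_i,\qquad\sum r_i^{-1}=\cO(h^{-1}),\qquad\sum r_i^{-2}=\cO(h^{-2}).
\end{equation}

\emph{Step 3: two integrals.} The strip $|\Im\xi|<h/2$ is embedded in $\{d\ge h/2\}$. The mean value inequality and \eqref{cover} give
\begin{equation}\label{L2}
\int_{\mathbb R}|\psi|^2dt\le\frac4{\pi h}\iint_{|\Im\xi|<h/2}|\psi|^2=\cO(h^{-3}).
\end{equation}
Next, $\psi\,d\xi$ is a meromorphic differential on the Riemann surface of $\sqrt Q$. This surface is a sphere, or two spheres if $Q$ is a square. The differential has no residues. At branch points this holds because it is odd under the exchange of sheets. At the poles of $\phi$ at infinite distance it holds because, by \eqref{kraus}, the integrals over small circles tend to $0$. At a double zero of $Q$ it then follows from the residue theorem.

So $\psi\,d\xi$ has a single-valued primitive $\Psi$ on this surface. By \eqref{cover}, the values of $\Psi$ over $\Delta_i$ lie in two disks of radius $3/r_i$. Hence the values of $\Psi$ along $\gamma$ form a connected set that is covered by disks of total diameter $\cO(1/h)$. Therefore
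\begin{equation}\label{L1}
\int_0^t\psi=\cO(h^{-1})\qquad(t\in\mathbb R).
\end{equation}

\emph{Step 4: the Riccati equation.} On the real line $\|\psi\|_\infty\le3/h^2\le1/8$. So the map
\[
\chi\mapsto\int_{-\infty}^te^{-(t-t')}\bigl(\psi(t')-\chi(t')^2\bigr)\,dt'
\]
is a contraction of the set $\{\|\chi\|_\infty\le2\|\psi\|_\infty,\ \|\chi\|_2\le2\|\psi\|_2\}$. Its fixed point satisfies $\chi'+\chi+\chi^2=\psi$. By \eqref{L2} and \eqref{L1},
\[
\int_0^t\chi=\int_0^t\psi-\int_0^t\chi^2-\chi(t)+\chi(0)=\cO(h^{-1}).
\]
Thus $U_+=\exp(t/2+\int_0^t\chi)$ has the required properties. Reversing $t$ gives $U_-$.
\end{proof}

\subsection{The coefficients via the maximum principle}

We apply Lemma~\ref{rep} to the function $z$ of Lemma~\ref{graft}. By \eqref{map}, $w^4=q(z)/Q(s)$.

\begin{prop}\label{coef}
For a suitable branch of $\log(z/s)$ and a suitable sign of $g$,
\[
|\cA-1|+\omega(z)\,|\cB|=\cO(1/N)
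\]
in $D$ and on its banks.
\end{prop}

\begin{proof}
\emph{Step 1: the recessive solutions correspond.} Join $0$ to each end by an arc in $D$, the arcs being disjoint except at $0$. The universal covering of $D\setminus\{0\}$ has a doubly infinite sequence of ends. We number them counterclockwise by $\bK$, with odd numbers for those over $\infty$. The map $z$ is injective and preserves orientation. So by Lemma~\ref{graft}(2) we can choose $\log z$ such that $\arg z\to k\pi$ in the $k$th end, for all $k$.

We claim that, for a suitable choice of $\log s$, the function $R_k$ is in the $k$th end a nonzero multiple of the Frobenius solution $s^{-(1+\rho)/2}(1+\cdots)$ for odd $k$, and of $(1-s)^{\nu/2}(1+\cdots)$ for even $k$. If $\gamma$ were the line $\Re s=\frac12$ in Case I, or the ray $(1,\infty)$ in Case II, we could take the arcs on the real axis, and the claim would be the definition of $R_k$. By the Schoenflies theorem, an orientation-preserving homeomorphism of the sphere that fixes $0,1,\infty$ carries this position to the actual one. Every such homeomorphism is isotopic to the identity relative to the three points \cite[Proposition 2.3]{FM}. Being a multiple of a given Frobenius solution is preserved under continuation in a punctured neighborhood of the singular point. Hence it is preserved as the arcs move with the isotopy, and the claim follows.

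These two choices fix $\log(z/s)$. In the end at $\infty$ we have $\eta=\rho\log s+\mathrm{const}+o(1)$, and in the end at $1$ we have $\eta=-\nu\log(1-s)+\mathrm{const}+o(1)$. So $Q^{1/4}R_ke^{\eta/2}$ has a finite nonzero limit in the $k$th end. The same is true of $q^{1/4}V_ke^{\eta/2}$, by Lemma~\ref{graft}(2) and the relations $K_\mu(x)\sim\sqrt{\pi/(2x)}\,e^{-x}$ and $W_{\kappa,\mu/2}(x)\sim x^\kappa e^{-x/2}$. Hence the limit
\[
\beta_k=\lim\frac{TV_k}{wV_k}
\]
exists in the $k$th end and is nonzero. Continuation around $0$ shows that $\beta_{k+2}=\beta_k$. Let $\beta,\beta'$ be two consecutive values, and let $M=\max\{|\beta|,|\beta'|\}$.

\emph{Step 2: the coefficients on a bank.} Choose the roots so that $w=q^{1/4}/Q^{1/4}$ and $d\xi=\sqrt q\,dz/z$. In terms of $\widetilde U=q^{1/4}v$ and $U=Q^{1/4}Tv$, the map $T$ preserves Wronskians with respect to $\xi$, and \eqref{AB} becomes
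\begin{equation}\label{XZ}
U=E_0\widetilde U+2E_1\frac{d\widetilde U}{d\xi},\qquad E_0=\cA-\frac{zq'(z)}{4q(z)}\cB,\qquad E_1=\frac{\sqrt q}2\,\cB .
\end{equation}
A bank joins two consecutive ends. In Lemma~\ref{wkb}, a solution that tends to $0$ as $t\to\mp\infty$ is a multiple of $U_\pm$, respectively $\widetilde U_\pm$. By Step 1 and \eqref{T}, possibly after exchanging $\beta$ and $\beta'$, the map $T$ therefore sends
\[
\widetilde U_+\mapsto\beta\bigl(1+\cO(1/N)\bigr)U_+,\qquad\widetilde U_-\mapsto\beta'\bigl(1+\cO(1/N)\bigr)U_- .
\]
Comparing Wronskians gives $\beta\beta'=1+\cO(1/N)$. Inserting $\widetilde U_\pm$ into \eqref{XZ} and solving the two linear equations, we obtain on every bank
\begin{equation}\label{bank}
E_0=\frac{\beta+\beta'}2+\cO\Bigl(\frac MN\Bigr),\qquad E_1=\pm\frac{\beta-\beta'}2+\cO\Bigl(\frac MN\Bigr).
\end{equation}

\emph{Step 3: the size of $\omega$ on a bank.} Let $z_0$ and $q_0$ be the values at a point $t$ of a bank. In $|\xi-t|<h$ the function $z$ is univalent and zero-free, with $dz/d\xi=z/\sqrt q$. Koebe's one-quarter theorem gives $|q_0|^{1/2}\ge h/4$. The function $\log z$ is univalent too, so the distortion theorem gives $q=\cO(|q_0|)$ in $|\xi-t|<h/2$. The image of this smaller disk contains the disk of radius $h|z_0||q_0|^{-1/2}/8$ about $z_0$. Cauchy's inequalities yield $h^jz^jq^{(j)}=\cO(|q|^{1+j/2})$ at $z_0$, for $j=1,2$. So on the banks
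\begin{equation}\label{omega}
\omega=\cO(|q|^{1/2}),\qquad\cA=E_0+\cO(|E_1|/N).
\end{equation}

\emph{Step 4: passage to the interior.} The functions $\cA$, $\cB$ and $\cB^{j+2}z^jq^{(j)}(z)$, $j=0,1,2$, are holomorphic in $D$ and continuous up to the banks. In the ends they grow at most exponentially in $|\eta|$, because the solutions of \eqref{eqs} and their derivatives do. The ends are half-strips. By the Phragm\'en--Lindel\"of principle, each of these functions, also after subtraction of a constant, is bounded in $D$ by its supremum on the banks.

We first apply this to $4E_1^2=q\cB^2$. By \eqref{bank},
\[
q\cB^2-(\beta-\beta')^2=\cO\Bigl(\frac MN\Bigl(|\beta-\beta'|+\frac MN\Bigr)\Bigr)
\]
on the banks, hence in $D$. At a turning point in $D$ we have $q=w^4Q=0$. It follows that $\beta-\beta'=\cO(M/N)$. Since $\beta\beta'=1+\cO(1/N)$, we can choose the sign of $g$ so that both $\beta$ and $\beta'$ are $1+\cO(1/N)$.

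Now \eqref{bank} and \eqref{omega} prove the proposition on the banks. There, $\cA-1$ and $N\cB$ are $\cO(1/N)$, and $\cB^{j+2}N^jz^jq^{(j)}$ is $\cO(N^{-j-2})$. These bounds extend to $D$, and together they give the assertion.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proofsec}

\begin{proof}[Proof of point \textup{(1)}]
Let $z$ be given by Lemma~\ref{graft}, and let $\ell^*$ be the value at $0$ of the branch of $\log(z/s)$ chosen in Proposition~\ref{coef}. Put $v=v_\mu$ in \eqref{AB} and let $s\to0$. Since $\omega(0)\ge|\mu|$, we get
\[
\frac g{G(-\mu)}=e^{\mu\ell^*/2}\Bigl(\cA(0)+\frac\mu2\cB(0)\Bigr)=e^{\mu\ell^*/2}\bigl(1+\cO(1/N)\bigr).
\]
The number $g/G(\mu)$ is the reciprocal of the left side. So for $m=\pm\mu$
\begin{equation}\label{const}
\frac g{G(-m)}=e^{m\ell^*/2}\bigl(1+\cO(1/N)\bigr),\qquad\frac{G(m)}{G(-m)}=e^{m\ell^*}\bigl(1+\cO(1/N)\bigr).
\end{equation}

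To compute $\ell^*$, multiply $\mu,\nu,\rho$ by a real number $L\ge1$. This leaves $\gamma$ and $D$ unchanged. It replaces $N$ by $LN$, $z$ by $L^jz$ and $\ell^*$ by $\ell^*+j\log L$, where $j=2$ in Case I and $j=1$ in Case II. For $\Re x>0$ and $L\to\infty$, Stirling's formula reads
\[
\log\Gamma(Lx+\tfrac12)=Lx\Log(Lx)-Lx+\tfrac12\log2\pi+o(1).
\]
So the scaled quotient $G(\mu)/G(-\mu)$ is asymptotic to $e^{L\mu(\ell+j\log L)}$. By \eqref{const}, $e^{L\mu(\ell^*-\ell)}\to1$. Hence $\ell^*=\ell$ if $\mu\ne0$.

If $\mu=0$, then $u_0$ and $v_0$ are single-valued at $0$, and it suffices to show $z'(0)=e^\ell$. Equation \eqref{map} gives $q'(0)z'(0)=\nu^2-\rho^2$, which is this assertion unless $\kappa=0$ in Case II. In that case $dz=d\xi=\rho\,ds/(1-s)$, and again $z'(0)=\sigma=e^\ell$.

The value $z'(0)$ determines the solution of \eqref{map}. Indeed, in a local coordinate at $0$ the differential $\phi$ is $\mu^2d\zeta^2/\zeta^2$, $d\zeta^2/\zeta$ or $d\zeta^2$, and a conformal map that fixes $0$ and preserves one of these is linear.

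By Euler's transformation, $u_m$ does not change when the sign of $\nu$ or of $\rho$ is reversed. The hypergeometric form of the Jacobi polynomial therefore gives
\[
s^{A/2}(1-s)^{B/2}P_n^{(A,B)}(1-2s)=\frac{\Gamma(n+A+1)}{n!}\,u_A=\frac{G(-A)}g\,Tf ,
\]
provided $\Gamma(n+A+1)$ is finite. We have $n+A+\frac12=\frac12(A-B-C)$. The inequality $\Re(A+B+C)<0$ forces $C=-\rho$ in Case I, and it excludes $(B,C)=(\nu,\rho)$ in Case II. So $\Re(n+A+\frac12)\ge N$ except in the situation of \eqref{lag}. There the equality of the outer terms extends to the poles of $\Gamma(n+A+1)$ by continuity in $A$. Formula \eqref{formula} now follows from \eqref{AB}, \eqref{const} and Proposition~\ref{coef}.
\end{proof}

\begin{proof}[Proof of point \textup{(2)}]
By \eqref{sym} we may assume that the real parts $e_0,e_1,e_\infty$ of $\mu,\nu,\rho$ satisfy $e_0\le e_1\le e_\infty$. Their sum is at least $2n+1$. Let $N_{\rm I}$ and $N_{\rm II}$ be the values of $N$ in the two cases. If $N_{\rm I}\le0$, then
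\[
N_{\rm II}=\tfrac12(e_1+e_\infty-e_0)\ge\tfrac12e_\infty\ge\tfrac16(2n+1).
\]
If $N_{\rm I}>0$, then $N_{\rm II}=e_1$ and $2N_{\rm I}+4N_{\rm II}\ge e_0+e_1+e_\infty\ge2n+1$. So one of the two numbers exceeds $n/3$. In Case II, $D\cup\gamma=\bC\setminus\{1\}$. In Case I, the symmetry $(A,B,s)\mapsto(B,A,1-s)$ preserves $N$ and exchanges the two sides of $\gamma$.
\end{proof}

\begin{proof}[Proof of point \textup{(3)}]
Take $A=B=0$. Only Case I is available, and $N=n+\frac12$. For $s=-\sinh^2t$ we have
\[
2\sqrt{-z}=(2n+1)t,\qquad f=I_0\bigl((2n+1)t\bigr),\qquad w^2=\frac{2t}{\sinh2t},
\]
and $|zf'|\le\omega f$. Hence $|\varepsilon_1|+|\varepsilon_2|\ge|P_n^{(0,0)}/(wf)-1|$. The leading coefficient of the Legendre polynomial and the relation $I_0(x)\sim e^x/\sqrt{2\pi x}$ give
\[
\lim_{t\to\infty}\frac{P_n^{(0,0)}(\cosh2t)}{wf}=\sqrt{\pi(n+\tfrac12)}\,\binom{2n}n4^{-n}=1+\frac1{8n}+\cO\Bigl(\frac1{n^2}\Bigr).\qedhere
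\]
\end{proof}

\section{Simple formulas for real parameters}\label{real}

Let $A,B$ be real. Then the strip of Lemma~\ref{strip} is symmetric about the real axis, and $z$ is real and increasing on $D\cap\mathbb R$. In Case II we have $Q>0$ on $(1,\infty)$, so this ray is $\gamma$ and $D=\bC\setminus[1,\infty)$.

In Case I,
\[
N=\tfrac12+\min\{n,\ n+A,\ n+B,\ n+A+B\},
\]
and the turning points satisfy $0\le s_1<s_2\le1$. Outside $[s_1,s_2]$ the real axis consists of trajectories. So $\gamma$ crosses it at a point $s_*\in(s_1,s_2)$, and only there, since a symmetric trajectory with two crossings is closed. Put
\[
\Phi(s)=\int_{s_1}^s\frac{|Q(t)|^{1/2}}{2t(1-t)}\,dt,\qquad
p_n=\sqrt{\frac{n!\,\Gamma(n+A+B+1)}{\Gamma(n+A+1)\Gamma(n+B+1)}}\;s^{A/2}(1-s)^{B/2}P_n^{(A,B)}(1-2s).
\]
The residue theorem gives $\Phi(s_2)=\pi N$, and so $\Phi(s_*)=\pi N/2$. As $z(s_1)=A^2/4$, the variable $y=2\sqrt z$ is determined on $(0,s_*]$ by
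\[
\int_{|A|}^y|t^2-A^2|^{1/2}\,\frac{dt}t=\Phi(s).
\]
By \eqref{const}, Theorem~\ref{mainthm} takes the form
\begin{equation}\label{hilb}
p_n=\Bigl(\frac{A^2-y^2}{Q(s)}\Bigr)^{1/4}\Bigl[\bigl(1+\cO(1/N)\bigr)J_A(y)+\cO(1/N)\frac{yJ_A'(y)}{\omega}\Bigr],\qquad0<s\le s_* .
\end{equation}
This is a formula of Hilb's type with absolute constants. We specialize it to linearly varying parameters.

\begin{cor}\label{cor}
Let $A=an+\alpha$ and $B=bn+\beta$, where $a,b,\alpha,\beta$ are fixed real numbers with $a,\,b,\,a+b>-1$. Let $s=\lambda^2$, $\lambda_j=\lim\sqrt{s_j}$ and $A_-=\max\{-A,0\}$. The following formulas hold as $n\to\infty$.
\begin{enumerate}
\item If $\lambda\in(\lambda_1,\lambda_2)$ is fixed, then
\[
p_n=\sqrt{2/\pi}\;|Q|^{-1/4}\Bigl[\cos\Bigl(\Phi+\pi A_--\frac\pi4\Bigr)+\cO(1/n)\Bigr].
\]
\item If $a\ne0$ and $\lambda=\lambda_1+\cO(n^{-2/3})$, then, with $\zeta=-\operatorname{sgn}(\Phi)\,|3\Phi/2|^{2/3}$,
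\[
p_n=(4\zeta/Q)^{1/4}\bigl[\cos(\pi A_-)\Ai(\zeta)+\sin(\pi A_-)\Bi(\zeta)+\cO(1/n)\bigr].
\]
\item If $\lambda\in(0,\lambda_1)$ is fixed, then
\[
p_n=\frac{\cos(\pi A_-)\,e^{-|\Phi|}\bigl(1+\cO(1/n)\bigr)+2\sin(\pi A_-)\,e^{|\Phi|}\bigl(1+\cO(1/n)\bigr)}{\sqrt{2\pi}\;Q^{1/4}} .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Here $N$ is of order $n$. Insert
\[
J_A=\cos(\pi A_-)J_{|A|}-\sin(\pi A_-)Y_{|A|}
\]
into \eqref{hilb}. For point (2) apply Olver's Airy-type expansions \cite[\S10.20(i)]{DLMF} to $J_{|A|}$, $Y_{|A|}$ and their derivatives. For point (3), and for point (1) with $s\le s_*$, apply Debye's expansions \cite[\S10.19(ii)]{DLMF}, whose exponent or phase is $\Phi$. If $a=0$, use Hankel's expansions \cite[\S10.17]{DLMF} instead, together with $\Phi=y-\pi|A|/2+\cO(1/n)$. In each case $\omega\ge N+|A^2-y^2|^{1/2}$ shows that the derivative terms are absorbed by the stated errors.

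For point (1) with $s>s_*$, use the first symmetry in \eqref{sym}. It gives the main term $(-1)^n\cos(\pi N-\Phi+\pi B_--\frac\pi4)$, where $B_-=\max\{-B,0\}$. This equals the stated one because $N=n+\frac12-A_--B_-$.
\end{proof}

For $b=0$ we have $\lambda_1=|a|/(a+2)$, $\lambda_2=1$ and
\[
Q=n^2(1-\lambda^2)\bigl(a^2-(a+2)^2\lambda^2\bigr)+\cO(n),
\]
so Corollary~\ref{cor} covers all four cases of \cite[Theorem 1]{SZ}. Point (1) is the oscillatory case. Point (3) gives the exponential cases without any assumption on the distance from $A$ to the integers. It shows that, for $a<0$, the second term takes over when this distance exceeds the order $e^{-2|\Phi|}$.

Point (2) lowers the error at the two critical values of $a$ from $\cO(n^{-2/3})$ to $\cO(n^{-4/3})$. At $\lambda=\lambda_1$ we have $\zeta=\cO(n^{-1/3})$ and $(4\zeta/Q)^{1/4}\sim(n\lambda(1\pm\lambda))^{-1/3}$, where $\pm$ is the sign of $a$. Replacing $\zeta$ by $0$ in the Airy functions recovers the leading terms of \cite{SZ}, with one difference. The formula stated there for $a=-2\lambda/(1+\lambda)$ carries an additional factor $1/\pi$. This appears to be a misprint, since the two integrals evaluated in that paper combine to the constant found here.

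\end{document}
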